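# A short proof that linear matroid intersection can be approximated in input-sparsity time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terao proved that a $(1-\varepsilon)$-approximate maximum-weight common independent set of two matrices over any field can be found in time $\tilde O_\varepsilon(\mathrm{nnz}(M_1)+\mathrm{nnz}(M_2)+r_*^\omega)$, where $r_*$ is the largest size of a common independent set. We give a short, self-contained proof. The algorithm alternates two greedy scans $O(\varepsilon^{-2})$ times, and it only needs to test membership in growing subspaces. The proof uses no other matroid intersection algorithm, no duality theorem, no adaptive sparsification and no orthogonalization.

## 1. Introduction

Let $M_1,M_2$ be $r\times n$ matrices over a field $\mathbb F$, with columns $u_1,\dots,u_n$ and $v_1,\dots,v_n$. A set $I\subseteq[n]$ is *common independent* if both $(u_e)_{e\in I}$ and $(v_e)_{e\in I}$ are linearly independent. Each element $e\in[n]$ has a real weight $c_e\ge0$. Let $\mathrm{OPT}$ be the largest weight of a common independent set, and let $r_*$ be the largest size of one. Put $N=\mathrm{nnz}(M_1)+\mathrm{nnz}(M_2)$, where nnz counts nonzero entries. Let $\omega$ be the exponent of matrix multiplication.

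**Theorem 1.** *Over any field and for any $\varepsilon\in(0,1)$, there is a randomized algorithm that, with high probability, returns a common independent set of weight at least $(1-\varepsilon)\mathrm{OPT}$ within time*
$$\tilde O(\varepsilon^{-3}N+\varepsilon^{-2}r_*^{\omega}).$$
*The algorithm is not given $r_*$, and the bound does not depend on the weights.*

This contains both main theorems of Terao [1], the cardinality version and the weighted version. They are stated there with an unspecified polynomial dependence on $1/\varepsilon$. We make our dependence explicit, but do not claim that it improves on his.

### Previous work

Harvey [2] solved the cardinality problem exactly in time $O(nr^{\omega-1})$. Cheung, Kwok and Lau [3] improved this to $\tilde O(N+nr_*^{\omega-1})$. Huang, Kakimura and Kamiyama [4] gave a weighted $(1-\varepsilon)$-approximation in time $\tilde O_\varepsilon(N+nr_*^{\omega-1})$. Terao [1] replaced $nr_*^{\omega-1}$ by $r_*^\omega$. To our knowledge, his is the only previous proof of this bound. It combines a randomized span computation with:

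- Quanrud's adaptive sparsification [5], which rests on multiplicative weights and matroid intersection duality;
- the algorithms of [2] and [4], together with dual solutions extracted from them;
- the sketching and null-space algorithms of [3];
- van den Brand's dynamic data structure for Gram–Schmidt orthogonalization [6], extended to arbitrary fields through a random bilinear form.

A separate line of work gives auction algorithms for general matroids: Blikstad and Tu [7], Huang and Kobayashi [8], and Terao [9]. These results bound the number of oracle queries. Answering each query by a separate rank computation is far too slow for Theorem 1.

### What is new

Our contribution is the proof. It replaces all the tools listed above by three elementary lemmas, each proved here in full.

1. An auction solves the weighted problem directly, using only membership tests in $\tilde O(\varepsilon^{-2})$ growing subspaces (Section 2).
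2. Block Gaussian elimination on a random matrix answers such tests quickly (Section 3).
3. Adding rows into random buckets reduces the number of rows to $\tilde O(r_*)$ (Section 4).

The auction's price rule is that of [8, 9]. It goes back to bipartite matching auctions [10, 11, 12] and is related to Fleiner's matroid version of deferred acceptance [13]. Listing the possible bids in advance is in the spirit of [11, 14]. The new feature is that we scan all bids in one fixed order and postpone all removals to the end of the round. As a result, neither the algorithm nor its analysis needs circuits or exchanges, and the subspaces need only insertions.

Testing membership with a random annihilating vector is a Freivalds-type idea, used in [1] for subspaces known in advance. Our online recursion follows the relaxed elimination idea of Storjohann and Yang [15]. The hashing is an unsigned CountSketch (see [16]). It gives a version of the sketch of [3] that is weaker by logarithmic factors but quicker to prove. The doubling search for $r_*$ is as in [1, 3].

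### Conventions and standard facts

Matrices are given as lists of nonzero entries. Field operations, and arithmetic and comparisons on weights, take unit time. The notation $\tilde O$ hides factors polylogarithmic in the input size and $1/\varepsilon$, and $\tilde O_\varepsilon$ also hides powers of $1/\varepsilon$. "With high probability" means with failure probability at most $n^{-\gamma}$, for any constant $\gamma$ fixed in advance. We assume $n\ge2$.

As in [1, 3], we can sample from a set $S\subseteq\mathbb F$ of any required polynomial size. If $\mathbb F$ is too small, we pass to an extension of logarithmic degree. This preserves linear independence and costs a polylogarithmic factor [3, Lemma 2.1].

We use three textbook facts.

- **Greedy** [17, §40.1]. The *greedy basis* of a list of vectors consists of the members not spanned by earlier members. Its intersection with any prefix of the list is a basis of the span of that prefix. If the members have nonnegative, nonincreasing weights, then it has maximum weight among independent sublists.
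- **Schwartz–Zippel** [18]. A nonzero polynomial of degree $d$ vanishes at a uniformly random point with coordinates in $S$ with probability at most $d/|S|$.
- **Matrix arithmetic** [19]. Products and inverses of $s\times s$ matrices can be computed in time $\tilde O(s^\omega)$.

## 2. The auction

Discard every element with $u_e=0$, $v_e=0$ or $c_e=0$. Fix a positive integer $K$ and let $\delta=1/K$.

A *bid* is a pair $(e,b)$ with $b\in\{\delta c_e,2\delta c_e,\dots,c_e\}$. Its *amount* is $b$, its *profit* is $c_e-b$, and it carries the vectors $u_e$ and $v_e$. For a set $X$ of bids, let $b(X)$ be the total amount and $a(X)$ the total profit. The total weight is $c(X)=a(X)+b(X)$.

The algorithm maintains a set $P$ of bids, which determines the spaces
$$U=\operatorname{span}\{u_e:(e,b)\in P\},\qquad V_t=\operatorname{span}\{v_e:(e,b)\in P,\ b\ge t\}\quad(t>0).$$
The *price* $p(e)$ is the largest $t$ with $v_e\in V_t$, or $0$ if there is none. Thus a nonzero price is the amount of some bid, and for $t>0$,
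$$v_e\in V_t\iff t\le p(e).$$
A bid $(e,b)$ is *open* if $b\ge p(e)+\delta c_e$. All these notions refer to the current $P$, so they can change during a scan.

> **Auction.** Fix an order of all bids by nonincreasing profit. Start with $P=\emptyset$ and perform $K^2$ rounds, each consisting of two steps.
>
> **Grow.** Scan all bids in the fixed order. Add $(e,b)$ to $P$ if it is open and $u_e\notin U$.
>
> **Prune.** List $P$ by nonincreasing amount. Keep only the greedy basis of this list with respect to the $v$-vectors.
>
> Return the elements of the heaviest set $P$ seen at the end of a round.

Grow keeps the $u$-vectors of $P$ independent, and Prune makes the $v$-vectors independent. So at the end of a round, the bids in $P$ are on distinct elements, and these elements form a common independent set.

Prune changes no $V_t$, because the bids of amount at least $t$ form a prefix of its list. Hence **the spaces $V_t$ never shrink, and prices never fall**.

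**Lemma 2.** *The auction returns a set of weight at least $(1-4\delta)\mathrm{OPT}$.*

**Proof.** Let $I^*$ be an optimal solution.

*Step 1: Grow ends with a greedy basis.* Call a bid *live* if it is open or belongs to $P$. Prices never fall and only open bids enter $P$, so the set of live bids only shrinks. Let $B$ be the greedy basis of the currently live bids, with respect to their $u$-vectors and the fixed order.

During Grow, every live bid already scanned in this round has its $u$-vector in $U$. Indeed, it was live when scanned, so it was already in $P$, or was added, or was refused because its $u$-vector lay in $U$. Also, $U$ does not shrink during Grow.

Consequently, when a bid is added, its $u$-vector is not spanned by those of the earlier live bids. This stays true as the live set shrinks. Hence $P\subseteq B$ at all times.

At the end of Grow, $U$ contains the $u$-vectors of all live bids. Since $B$ is independent, this forces $P=B$. By the greedy fact, at that moment
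$$a(X)\le a(P)\quad\text{for every set $X$ of open bids with independent $u$-vectors.}\tag{1}$$

*Step 2: a potential.* Let $\Phi=\int_0^\infty\dim V_t\,dt$. It starts at $0$, is unchanged by Prune, and has three further properties.

- **(a)** At the start and end of each round, $\Phi=b(P)\le\mathrm{OPT}$. At those times, $\dim V_t$ is the number of bids in $P$ of amount at least $t$, and $b(P)\le c(P)\le\mathrm{OPT}$.
- **(b)** Adding a bid $(e,b)$ raises $\Phi$ by at least $\delta c_e$. It raises $\dim V_t$ by one for every $t$ in $(p(e),b]$, and the bid is open.
- **(c)** At all times, $\sum_{e\in I^*}p(e)\le\Phi$. The sum equals $\int_0^\infty|\{e\in I^*:v_e\in V_t\}|\,dt$, and the $v$-vectors of $I^*$ are independent.

*Step 3: a round with little progress.* By (a), one of the $K^2$ rounds raises $\Phi$ by some $\Delta\le\delta^2\mathrm{OPT}$. Let $Q$ be the set of bids held at the start of that round, and consider the moment when its Grow step ends. By (a) and (b),
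$$\Phi=b(Q)+\Delta,\qquad a(P)\le a(Q)+c(P\setminus Q)\le a(Q)+\Delta/\delta.\tag{2}$$

Each $e\in I^*$ with $p(e)\le(1-\delta)c_e$ has an open bid. Its lowest open bid has amount at most $p(e)+2\delta c_e$, and so has profit at least $(1-2\delta)c_e-p(e)$. For the other elements of $I^*$, this last expression is negative. Apply (1) to the set of these lowest open bids, and then use (c):
$$a(P)\ \ge\ \sum_{e\in I^*}\bigl((1-2\delta)c_e-p(e)\bigr)\ \ge\ (1-2\delta)\mathrm{OPT}-\Phi .$$
Together with (2), this gives
$$(1-2\delta)\mathrm{OPT}\ \le\ a(P)+\Phi\ \le\ c(Q)+\Delta/\delta+\Delta\ \le\ c(Q)+2\delta\,\mathrm{OPT}.$$
The returned set weighs at least $c(Q)$. ∎

## 3. Testing membership in a growing subspace

A *tester* maintains a subspace $W\subseteq\mathbb F^m$, initially zero. It serves two kinds of operations online: test whether $x\in W$, and insert $x$, which replaces $W$ by $W+\mathbb Fx$.

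**Lemma 3.** *There is a randomized tester that takes $\tilde O(m^\omega)$ time in total, plus $O(1+\mathrm{nnz}(x))$ time for each operation on a vector $x$. On any fixed sequence of $q$ operations, it errs with probability at most $qm/|S|$.*

**Proof.** To insert $x$, we test it and *store* it if the answer is "$x\notin W$". Let $w_1,w_2,\dots$ be the stored vectors. We will always have a row vector ready that annihilates all of them.

Let $\ell$ be the power of two with $m<\ell\le2m$. Draw an $\ell\times m$ matrix $R$ with independent uniform entries from $S$. Initialize row vectors $g_1,\dots,g_\ell$ to the rows of $R$. Call the following procedure on the block of all $\ell$ rows. It modifies rows in place.

> **Serve**(a block of consecutive rows).
>
> If the block is a single row $g$, serve operations, answering "$x\in W$" exactly when $gx=0$. Return as soon as a vector is stored.
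>
> Otherwise, split the block into its first half $G$ and second half $G'$.
> 1. Call Serve($G$). Let $A$ be the matrix whose columns are the vectors stored during this call, in order.
> 2. Set $G'\leftarrow G'-(G'A)(GA)^{-1}G$.
> 3. Call Serve($G'$).

*Invariant.* A completed call stores one vector per row, so $g_i$ is the row in use when $i-1$ vectors have been stored. A row is never changed once it comes into use. We claim that, at the start of each call, the rows of its block annihilate all vectors stored so far.

This is vacuous for the top call, and Serve($G$) inherits it from its parent. Suppose it holds for all calls made before some execution of step 2. The completed single-row calls then give
$$g_iw_j=0\quad(j<i),\qquad g_iw_i\ne0.\tag{3}$$
So $GA$ is triangular with nonzero diagonal, and step 2 is well defined. The new $G'$ satisfies $G'A=0$. It also annihilates the vectors stored before step 1, because $G$ and the old $G'$ do. This proves the claim for Serve($G'$), completing the induction.

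By (3), the stored vectors are independent. There are therefore at most $m<\ell$ of them, and we never run out of rows.

*Time.* Each operation needs one sparse inner product. On a block of $2s$ rows, step 2 needs one inversion and $O(m/s)$ products of $s\times s$ matrices. There are at most $m/s$ such blocks, so together they cost $\tilde O(m^2s^{\omega-2})\le\tilde O(m^\omega)$. There are $\log_2\ell$ values of $s$.

*Errors.* Fix an operation, on a vector $x$. Let $w_1,\dots,w_{i-1}$ be the basis of $W$ that an error-free tester would have stored before it. These vectors depend only on the sequence of operations, not on $R$.

Suppose the first error occurs at this operation. Since $g_i$ annihilates $W$, we must have $x\notin W$ and $g_ix=0$. Thus the fixed matrix $C=[w_1\ \cdots\ w_{i-1}\ x]$ has rank $i$, and $g_iC=0$.

Let $R_i$ consist of the first $i$ rows of $R$. Step 2 only adds multiples of earlier rows to later rows. So $g_i$ is a combination of the rows of $R_i$ in which the last coefficient is $1$. Hence $\det(R_iC)=0$.

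This determinant is a polynomial of degree $i\le m$ in the entries of $R_i$. It is not the zero polynomial, because $C$ has a left inverse. By Schwartz–Zippel, it vanishes with probability at most $m/|S|$. A union bound over the $q$ operations finishes the proof. ∎

## 4. Reducing the number of rows

Let $H$ be a random $2k\times r$ matrix whose columns are chosen independently and uniformly from the $2k$ standard unit vectors. Multiplying a matrix by $H$ adds each of its rows into a random bucket. Let $\Pi$ be the $2kd\times r$ matrix formed by stacking $d$ independent copies of $H$.

**Lemma 4.** *If $Z\subseteq\mathbb F^r$ is a fixed subspace of dimension at most $k$, then $\Pi$ is injective on $Z$ with probability at least $1-k2^{-d}$.*

**Proof.** It suffices to show that, for every such $Z$,
$$\mathbb E\dim(Z\cap\ker H)\le\tfrac12\dim Z.$$
Applying this to the $d$ copies in turn gives $\mathbb E\dim(Z\cap\ker\Pi)\le k2^{-d}$, and Markov's inequality gives the lemma.

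Take a basis $x_1,\dots,x_s$ of $Z$ in reduced echelon form. Each $x_i$ has a pivot coordinate where it equals $1$ and the other basis vectors vanish. Let $h_i$ be the column of $H$ at that coordinate, and condition on all non-pivot columns. Then $Hx_i=h_i+z_i$, where $z_i$ is fixed.

Reveal $h_1,\dots,h_s$ in order. The dimension of $Z\cap\ker H$ is the number of indices $i$ with $Hx_i\in\operatorname{span}(Hx_1,\dots,Hx_{i-1})$. For such an index,
$$h_i\in\operatorname{span}(z_i,Hx_1,\dots,Hx_{i-1}).$$
This space is determined before $h_i$ is revealed. It has dimension at most $k$, so it contains at most $k$ of the $2k$ unit vectors. Each index is therefore counted with probability at most $1/2$. ∎

## 5. Proof of Theorem 1

We first run the auction using testers.

**Proposition 5.** *If $M_1$ and $M_2$ have $m$ rows, then with high probability a common independent set of weight at least $(1-\varepsilon)\mathrm{OPT}$ can be found in time $\tilde O(\varepsilon^{-3}N+\varepsilon^{-2}m^\omega)$.*

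**Proof.** Let $K=\lceil6/\varepsilon\rceil$ and $\delta=1/K$. Discard the elements with a zero column or zero weight, and return $\emptyset$ if none remain. At most $N$ elements remain. Their largest weight $c_{\max}$ is at most $\mathrm{OPT}$.

*Rounding.* Discard the elements lighter than $\delta c_{\max}/n$. Round each other weight down to the nearest number $c_{\max}(1-\delta)^i$ with $i$ an integer. Each of these two steps preserves at least a $1-\delta$ fraction of the optimum. By Lemma 2, the auction on the rounded instance returns weight at least
$$(1-4\delta)(1-\delta)^2\,\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}.$$
There are now $O(K\log(nK))$ distinct weights. So the bids have only $L=O(K^2\log(nK))$ distinct amounts.

*Implementation.* For each amount $t$, keep one tester for $V_t$ throughout the auction. This is possible because $V_t$ never shrinks. To find a price, use binary search over these $L$ nested spaces. When a bid $(e,b)$ is added, insert $v_e$ into the testers with $t\le b$.

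Each round also uses two fresh testers. The first maintains $U$ during Grow, and is initialized by inserting the $u$-vectors of $P$. The second computes the greedy basis in Prune.

*Time.* Consider the execution in which all answers are correct. It uses $L+2K^2=\tilde O(K^2)$ testers. Each bid is scanned $K^2$ times. It is added at most once, because afterwards $p(e)\ge b$ and it is never open again. Each element has $K$ bids, so its two columns take part in
$$O\bigl(K(K^2\log L+L)\bigr)=\tilde O(K^3)$$
operations. By Lemma 3, the total time, including sorting, is $\tilde O(K^3N+K^2m^\omega)$.

*Errors.* The error-free execution is deterministic, so it presents a fixed sequence of operations to each tester. These sequences have total length $\tilde O(K^3n)$. Take $|S|$ to be a large enough polynomial in $n$, $m$ and $K$. By Lemma 3, with high probability every tester is correct on its sequence. In that event, by induction on the operations, the actual execution is the error-free one. ∎

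**Proof of Theorem 1.** If every element has a zero column, return $\emptyset$. Otherwise $r_*\ge1$.

For $k\le4n$, a *$k$-sketch* is the pair $(\Pi M_1,\Pi M_2)$, with a fresh matrix $\Pi$ from Section 4 and $d$ a large enough multiple of $\log n$. It has $\tilde O(k)$ rows and at most $dN$ nonzero entries. It can be computed in time $\tilde O(N)$, by generating only the columns of $\Pi$ that correspond to nonzero rows of the input. It has two properties.

- Every common independent set of the sketch is common independent in the input, because linear maps preserve linear dependence.
- Any fixed common independent set of size at most $k$ remains common independent in the sketch with high probability. To see this, apply Lemma 4 to the span of its $u$-vectors and to the span of its $v$-vectors.

We first estimate $r_*$. For $k=1,2,4,\dots$, apply Proposition 5 to a $k$-sketch, with unit weights and error $1/2$. Stop at the first $k$ for which the output has fewer than $k/2$ elements. By a union bound, the following holds with high probability for all $O(\log n)$ powers of two $k\le4r_*$.

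- If $k\le r_*$, then a fixed common independent set of size $k$ survives the sketch. The output has at least $k/2$ elements, and we continue.
- If $k>2r_*$, then the output has at most $r_*<k/2$ elements, and we stop.

So we stop with $r_*<k\le4r_*$.

Now draw a fresh $k$-sketch, and apply Proposition 5 with the true weights and error $\varepsilon$. A fixed optimal solution has size at most $r_*<k$, so it survives with high probability. Hence, with high probability, the output is common independent in $M_1,M_2$ and has weight at least $(1-\varepsilon)\mathrm{OPT}$.

We have applied Proposition 5 $O(\log n)$ times, always to matrices with $\tilde O(r_*)$ rows and $\tilde O(N)$ nonzero entries. The total time is $\tilde O(\varepsilon^{-3}N+\varepsilon^{-2}r_*^\omega)$. ∎
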